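# The Capacity Region of Correlated MIMO Interference Channels without State Information at Transmitters, to Within a Sublinear Gap

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines the capacity region of the two-user MIMO interference channel under zero-mean Gaussian fading known only to the receivers, up to a gap sublinear in the number $N$ of receive antennas. Each link may have its own, arbitrary correlation across transmit antennas, time and frequency. For a fixed fading block length, Han–Kobayashi coding with Gaussian codebooks and space-time covariance matrices comes within $O(\sqrt{N\ell}\log N+\ell)$ nats of capacity, where $\ell=\log(N\cdot\mathrm{SNR})$, for any number of transmit antennas. This gives the capacity region per antenna of large arrays at every SNR. It covers unequal and staggered coherence blocks, where blind interference alignment is useful. It also determines the degree-of-freedom (DoF) region up to an additive constant that does not depend on the numbers of antennas.

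## I. Introduction

The capacity region of the two-user Gaussian interference channel is unknown. Han–Kobayashi (HK) coding [1], [2] with Gaussian codebooks is within one bit of it for scalar channels [3], although not exactly optimal [4]. With multiple antennas, the known gaps grow linearly in the number of antennas [5], [6], which at fixed signal-to-noise ratio (SNR) is the order of the capacity itself. Moreover, the transmitters of a large array often know only the statistics of the channel.

This paper treats that case. Section II describes a model in which the receive antennas fade independently and each link otherwise has an arbitrary covariance. The main result, Theorem 1 in Section III, is that Gaussian HK coding is optimal up to a gap that vanishes per antenna. To first order, then, nothing can be gained beyond rate splitting, time sharing and linear space-time precoding. The converse is proved in Section IV and the Appendix.

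Without channel state information at the transmitters (CSIT), DoF bounds were obtained in [7], [8]. Zhu and Guo [9] found the DoF region for isotropic fading with aligned coherence blocks. They left open both the capacity region and the case of unaligned blocks. In the latter case, blind alignment enlarges the DoF region, as shown by Jafar [10] and studied further by Ke and Wang [11]. A constant-gap result for single-antenna fast fading appears in [12]. For Gaussian fading, Theorem 1 answers both questions of [9] to first order in the number of antennas, without assuming isotropy.

The converse has two ingredients. The first is a replica formula that holds for arbitrary codebooks. Such formulas were predicted in [13]–[15] and proved for independent input symbols in [16], [17]. Our proof uses a second-order argument related to the convex selection principle [18], an averaging over projections as in [19], [20], and reverse hypercontractivity [21] in the manner of [22]. The second ingredient is an extremal inequality for non-commuting SNR matrices. It builds on the crossing properties of the minimum mean-square error (MMSE) [23], [24] and on channel enhancement [25].

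## II. Channel Model

One channel use is a block. Transmitter $t\in\{1,2\}$ sends $x_t[i]\in\mathbb C^{m_t}$ in block $i$. Receiver $r$ has $N_r$ antennas, and its $j$-th antenna observes
$$y_{r,j}[i]=H_{r1,j}[i]\,x_1[i]+H_{r2,j}[i]\,x_2[i]+z_{r,j}[i]\in\mathbb C^d. \tag{1}$$
The noise is i.i.d. $\mathcal{CN}(0,I)$. The entries of the $d\times m_t$ matrix $H_{rt,j}[i]$ are jointly circularly symmetric Gaussian, with zero mean and **arbitrary** covariance. These matrices are independent over $(r,t,j,i)$, and their law depends only on $(r,t)$. Each receiver knows its incoming matrices, and the transmitters know only the laws. Codewords satisfy $\frac1n\sum_{i=1}^n\|x_t[i]\|^2\le1$.

For example, with $M_t$ transmit antennas and blocks of $T$ slots, we have $m_t=M_tT$ and $d=T$. The four links may have non-commuting transmit correlation matrices and different coherence times dividing $T$. Subcarriers are treated like slots. A group of correlated receive antennas can be merged into one antenna with a larger $d$.

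Let $N=\max(N_1,N_2)$, and let the SNR parameter $\gamma\ge1$ bound the spectral norms of the four matrices $\mathbb E[H_{rt,j}^\dagger H_{rt,j}]$. Put
$$\ell=\log(3N\gamma),\qquad \Delta=\sqrt{N\ell}\,\log(2N)+\ell .$$
Logarithms are natural, $\preceq$ is the semidefinite order, and $\bar r$ is the index other than $r$. The letter $c$ denotes constants that depend only on $d$ and may change from line to line.

## III. The Main Theorem and Achievability Proof

Let $H_{rt}$ stack the $N_r$ matrices of one link in one block, and define
$$G_r(A,B)=\mathbb E\log\det\big(I+H_{rr}AH_{rr}^\dagger+H_{r\bar r}BH_{r\bar r}^\dagger\big).$$
A *strategy* is a finitely valued random tuple $(K_1,P_1,K_2,P_2)$ with $0\preceq K_t\preceq P_t$ and $\mathbb E\operatorname{tr}P_t\le1$. Write $P_t^0=K_t$ and $P_t^1=P_t$. For $\alpha,\beta\in\{0,1\}$, let
$$T_r^{\alpha\beta}=\mathbb E\big[G_r(P_r^\alpha,P_{\bar r}^\beta)-G_r(0,K_{\bar r})\big].$$
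Let $\mathcal G$ be the closure of the set of nonnegative pairs that, for some strategy and both $r$, satisfy
$$\begin{aligned}R_r&\le T_r^{10}, & R_1+R_2&\le T_r^{00}+T_{\bar r}^{11},\\ R_1+R_2&\le T_1^{01}+T_2^{01}, & 2R_r+R_{\bar r}&\le T_r^{00}+T_r^{11}+T_{\bar r}^{01}.\end{aligned}\tag{2}$$
There are seven inequalities in all. We call $(R_1,R_2)$ *within $\delta$ of $\mathcal G$* if $((R_1-\delta)^+,(R_2-\delta)^+)\in\mathcal G$.

**Theorem 1.** *The region $\mathcal G$ is achievable on channel (1), and every achievable rate pair is within $c\Delta$ of $\mathcal G$. The constant $c$ depends only on $d$.*

At fixed SNR, the gap is $O(\sqrt N\log^{3/2}N)$, whereas the rates grow linearly in $N$ when the transmit arrays grow in proportion and are well conditioned. At fixed $N$, we have $\Delta/\log\gamma\to1$, which gives the following.

**Corollary 1.** *Scale all four links by $\sqrt{\mathrm{SNR}}$. The DoF region is then within $c$ of the DoF region of Gaussian HK coding, for all numbers of antennas and all fading covariances.*

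The links need not share any block boundaries. Consider a slotted channel with unit input powers, in which antenna $j$ of receiver $r$ sees transmitter $t$ through the row vector $g_{rt,j}[s]\,C_{rt}^{1/2}$ in slot $s$, with $\|C_{rt}\|\le\gamma$. The entries of the vectors $g_{rt,j}$ are independent, circularly symmetric Gaussian processes of unit variance, whose law depends only on $(r,t)$. Each of the four laws is either block fading, with any coherence time and offset, or stationary, with any spectral density. Let $\mathcal G_T$ be the region $\mathcal G$ for a window of $T$ slots, divided by $T$.

**Corollary 2.** *For every $\epsilon>0$ there are $T$ and $N_0$, depending only on $\epsilon$, $\gamma$ and the four laws, such that for $N\ge N_0$ the region $\mathcal G_T$ is achievable and every achievable pair is within $\epsilon N$ of it.*

For the achievability part of Theorem 1, use the strategy as the time-sharing variable. Transmitter $t$ sends the sum of a common signal $U_t\sim\mathcal{CN}(0,P_t-K_t)$ and an independent private signal with covariance $K_t$. Regard the fading as part of the output. Then $T_r^{00}$, $T_r^{10}$, $T_r^{01}$ and $T_r^{11}$ are, respectively,
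$$I(x_r;y_r|U_1,U_2),\quad I(x_r;y_r|U_{\bar r}),\quad I(x_r,U_{\bar r};y_r|U_r),\quad I(x_r,U_{\bar r};y_r).$$
Thus (2) is the compact form of the HK region [2].

Blind alignment is one such strategy. Take $(M_1,N_1,M_2,N_2)=(1,2,3,4)$, $T=2$ and $K_t=P_t$, and let $P_2$ repeat one vector in both slots. If the cross link into receiver 1 is constant over the block and its direct link is not, the interference occupies only two of four dimensions. This is the scheme of [10].

## IV. Proof of the Converse of Theorem 1

### A. Replacing the Fading by a Deterministic Channel

Consider one receiver with $N$ antennas and an input $X=(x[1],\dots,x[n])$. In each block, each antenna sees an independent copy of a $d\times m$ Gaussian matrix $H$. Let $F(X)$ be the mutual information between $X$ and the outputs, given the fading. For $S\succeq0$ and standard Gaussian noise $w$, put
$$J_X(S)=I(X;S^{1/2}X+w),\qquad L(K,S)=\log\det(I+KS).$$
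We call $S$ an *SNR matrix*. The SNR matrices of independent observations add. Define
$$\mathcal S(A)=\mathbb E[HAH^\dagger],\qquad \mathcal S^*(\eta)=\mathbb E[H^\dagger\eta H],\qquad \psi(\eta)=\operatorname{tr}\eta-d-\log\det\eta\ge0 .$$
For a tuple $\eta=(\eta_1,\dots,\eta_n)$ of positive definite $d\times d$ matrices, let
$$S(\eta)=\operatorname{diag}\big(N\mathcal S^*(\eta_i)\big),\qquad \Psi(\eta)=N\sum_i\psi(\eta_i).$$
Entropy is denoted by $\mathsf H$, and $J_{X|Q}$ is $J$ for the conditional law of $X$ given $Q$.

**Theorem 2.**

*(a) For every $X$ with finite second moments and every $\eta$,*
$$F(X)\le J_X(S(\eta))+\Psi(\eta)+2nd\sqrt N.$$

*(b) Let $X$ be finitely valued with $\frac1n\sum_i\mathbb E\,x[i]^\dagger\mathcal S^*(I)x[i]\le\gamma$. There are a finitely valued $Q$, jointly distributed with $X$, and a tuple $\tau$ determined by $Q$, such that $\mathsf H(Q)\le cn\ell$ and*
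$$F(X)\ge\mathbb E\big[J_{X|Q}(S(\tau))+\Psi(\tau)\big]-cn\Delta .$$

*(c) If $n=1$, $X\sim\mathcal{CN}(0,K)$ and $b=\operatorname{tr}K\mathcal S^*(I)$, then*
$$F(X)\ge\min_\eta\big[L(K,S(\eta))+\Psi(\eta)\big]-c\Delta(1+b/\gamma).$$

Theorem 2 is proved in Appendices A and B.

### B. Preliminary Results

The following extremal inequality is proved in Appendix C. The matrices $S_1$ and $S_2$ need not be comparable with $A$.

**Lemma 1.** *Let $X$ be finitely valued, $K\succeq0$ and $u(S)=S(I+KS)^{-1}$. Let $S_1\succeq S_2\succeq0$ and $0\preceq S_3,S_4\preceq A$, and let $w_1,\dots,w_4>0$ have sum $W$. Suppose that*
$$\sum_jw_ju(S_j)-Wu(A)=M_2-M_1,$$
*where $M_1,M_2\succeq0$, $M_1K=0$ and $\operatorname{tr}M_2(\operatorname{Cov}X-K)\le0$. Then*
$$\sum_jw_jJ_X(S_j)-WJ_X(A)\le\sum_jw_jL(K,S_j)-WL(K,A).$$

The next lemma concerns one block. Call $f$ a *potential* if it is $\Psi(\eta)$ plus a sum of terms $L(K,S(\eta))$, possibly for different links. Potentials attain their minima, because $\Psi$ diverges at infinity and at the boundary of the positive definite cone.

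**Lemma 2.** *Let $f$ and $f'$ be potentials such that $f'-f$ is nondecreasing in $\eta$. For every $\tau\succ0$ there is $0\prec\eta\preceq\tau$ with*
$$f'(\eta)-\min f'\le f(\tau)-\min f.$$

*Proof.* Let $\eta^*$ minimize $f'$. Diagonalize $\tau$ and $\eta^*$ by a common congruence. Let $\eta$ and $\eta^+$ be obtained by taking the minimum and the maximum of the two diagonals. Then $\eta+\eta^+=\tau+\eta^*$ and $\det\eta\det\eta^+=\det\tau\det\eta^*$. The gradient $(I+KS)^{-1}K$ of $L(K,\cdot)$ decreases with $S$. Hence $f(\eta)+f(\eta^+)\le f(\tau)+f(\eta^*)$, and so
$$f(\eta)\le f(\eta^*)+f(\tau)-\min f.$$
Add $(f'-f)(\eta)\le(f'-f)(\eta^*)$. ∎

### C. Proof of the Converse

Let $X_1$ and $X_2$ be independent, finitely valued inputs over $n$ blocks that meet the power constraint. Let $I_r$ be the mutual information between $X_r$ and the output of receiver $r$, given the fading. By Fano's inequality, it suffices to show that
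$$(I_1/n,\;I_2/n)\ \text{is within } c\Delta \text{ of }\mathcal G. \tag{3}$$

*1) Decoupling.* Write $S_{rt}$ and $\Psi_r$ for the maps of Section IV-A, with $N_r$ antennas. Apply Theorem 2(b) to $X_{\bar r}$ on the link into receiver $r$, and call the results $Q_{\bar r}$ and $\tau_r$. Take $(X_1,Q_1)$ independent of $(X_2,Q_2)$. Put $Q=(Q_1,Q_2)$ and $J_t=J_{X_t|Q_t}$.

We have $I_r=F_r(X_1,X_2)-F_r(X_{\bar r})$. Conditioning the first term on $Q$ costs at most $\mathsf H(Q)$. The two links into receiver $r$ are independent and centered, so the SNR matrix of the joint input is block diagonal across the users. Theorem 2(a) and (b) therefore give, for any tuple $\eta$ depending on $Q$,
$$\begin{aligned}I_r\le\mathbb E\big[&J_r(S_{rr}(\eta))+J_{\bar r}(S_{r\bar r}(\eta))+\Psi_r(\eta)\\&-J_{\bar r}(S_{r\bar r}(\tau_r))-\Psi_r(\tau_r)\big]+cn\Delta .\end{aligned}\tag{4}$$

*2) Weights.* Add the seven inequalities (2) with arbitrary positive multipliers. The result has the form
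$$\sum_rW_rR_r\le\sum_{r,\alpha,\beta}w_r^{\alpha\beta}T_r^{\alpha\beta},\qquad w_r^{\alpha\beta}>0,\qquad W_r=\sum_{\alpha,\beta}w_r^{\alpha\beta}.$$
In each inequality, the number of terms of receiver $r$ with $\alpha=0$ equals the number of terms of receiver $\bar r$ with $\beta=1$. Consequently
$$w_r^{00}+w_r^{01}+w_{\bar r}^{00}+w_{\bar r}^{10}=W_{\bar r}. \tag{5}$$

*3) A Gaussian max–min problem.* Fix a value of $Q$ and a block, and suppress the block index. For a small $\epsilon>0$, let $P_t=\mathbb E[x_tx_t^\dagger\,|\,Q_t]+\epsilon I$. For $0\preceq K_t\preceq P_t$, define the potentials
$$\begin{aligned}f_r^{\alpha\beta}(\eta)&=L(P_r^\alpha,S_{rr}(\eta))+L(P_{\bar r}^\beta,S_{r\bar r}(\eta))+\Psi_r(\eta),\\ f_r(\eta)&=L(K_{\bar r},S_{r\bar r}(\eta))+\Psi_r(\eta).\end{aligned}$$
Let
$$\Theta=\sum_{r,\alpha,\beta}w_r^{\alpha\beta}\big[f_r^{\alpha\beta}(\eta_r^{\alpha\beta})-f_r(\tau_r)\big].$$
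Let $\Xi(K_1,K_2)$ be the minimum of $\Theta$ over the eight matrices $\eta_r^{\alpha\beta}\succ0$, subject to
$$\eta_r^{01}\preceq\eta_r^{00}\preceq\tau_r,\qquad\eta_r^{10}\preceq\tau_r. \tag{6}$$

For $P\succeq K$, the function $L(P,S)-L(K,S)$ is nondecreasing in $S$. Hence Lemma 2 applies to the pairs $(f_r,f_r^{\alpha\beta})$ and $(f_r^{00},f_r^{01})$. Use it at $\tau_r$ to choose $\eta_r^{00}$, $\eta_r^{10}$ and $\eta_r^{11}$, and then at $\eta_r^{00}$ to choose $\eta_r^{01}$. These choices satisfy (6), and they show that
$$\Xi(K_1,K_2)\le\sum_{r,\alpha,\beta}w_r^{\alpha\beta}\big[\min f_r^{\alpha\beta}-\min f_r\big]. \tag{7}$$

The minimizer defining $\Xi$ is unique. To see this, recall the following properties of the geometric mean $\eta\#\eta'$ of positive definite matrices [26, Ch. 4]:

- It is monotone in both arguments, and its determinant is $\sqrt{\det\eta\det\eta'}$.
- Its trace is less than $\frac12\operatorname{tr}(\eta+\eta')$ unless $\eta=\eta'$.
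- The matrix $\begin{pmatrix}\eta&\eta\#\eta'\\ \eta\#\eta'&\eta'\end{pmatrix}$ is positive semidefinite.

The last property is preserved when $\eta\mapsto I+K^{1/2}S(\eta)K^{1/2}$ is applied to each of the four blocks. Taking determinants gives
$$2L(K,S(\eta\#\eta'))\le L(K,S(\eta))+L(K,S(\eta')).$$
So the geometric mean of two distinct minimizers would satisfy (6) and have a smaller value of $\Theta$.

Now choose $(K_1,K_2)$ to maximize $\Xi$, and fix the corresponding minimizer. By uniqueness and Danskin's theorem, $K_r$ maximizes $K\mapsto\operatorname{tr}MK$ over $0\preceq K\preceq P_r$, where $M=\nabla_{K_r}\Theta$. Splitting $P_r^{1/2}MP_r^{1/2}$ into its positive and negative parts gives
$$M=M_2-M_1,\qquad M_1,M_2\succeq0,\qquad M_1K_r=0,\qquad \operatorname{tr}M_2(P_r-K_r)=0. \tag{8}$$

*4) Comparison with the code.* Make these choices in every block and assemble them into block-diagonal matrices. Sum (4) over $r,\alpha,\beta$, with $\eta=\eta_r^{\alpha\beta}$ and weights $w_r^{\alpha\beta}$. For the user's own signal when $\alpha=1$, and for the interferer when $\beta=1$, use the maximum entropy bound $J_t(S)\le L(P_t,S)$.

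The remaining terms of user $r$ are $\sum_{j=1}^4w_jJ_r(S_j)-W_{\bar r}J_r(A)$, where $A=S_{\bar rr}(\tau_{\bar r})$ and
$$\begin{aligned}(w_1,S_1)&=(w_r^{00},S_{rr}(\eta_r^{00})),& (w_2,S_2)&=(w_r^{01},S_{rr}(\eta_r^{01})),\\ (w_3,S_3)&=(w_{\bar r}^{00},S_{\bar rr}(\eta_{\bar r}^{00})),& (w_4,S_4)&=(w_{\bar r}^{10},S_{\bar rr}(\eta_{\bar r}^{10})).\end{aligned}$$
By (5) the weights sum to $W_{\bar r}$, and by (6) the matrices are ordered as Lemma 1 requires. Since $\nabla_KL(K,S)=u(S)$, we have $M=\sum_jw_ju(S_j)-W_{\bar r}u(A)$. Also, $M_2$ is block diagonal, so (8) implies
$$\operatorname{tr}M_2\big(\operatorname{Cov}(X_r|Q_r)-K_r\big)\le\operatorname{tr}M_2(P_r-K_r)=0.$$
Lemma 1 now replaces $J_r$ by $L(K_r,\cdot)$. The resulting expression is the sum over the blocks of the values $\Xi_i$. Hence
$$\sum_rW_rI_r\le\mathbb E\sum_i\Xi_i+cn\Delta(W_1+W_2). \tag{9}$$

*5) Conclusion.* Theorem 2(c) and (a), applied to Gaussian inputs, give
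$$\begin{aligned}\min f_r^{\alpha\beta}&\le G_r(P_r^\alpha,P_{\bar r}^\beta)+c\Delta(1+\operatorname{tr}P_1+\operatorname{tr}P_2),\\ \min f_r&\ge G_r(0,K_{\bar r})-2d\sqrt N.\end{aligned}$$
Use $Q$ and a uniformly random block index as the time-sharing variable. The average power of user $t$ is at most $1+\epsilon m_t$. Scaling it back to one changes each $G_r$ by an amount that vanishes with $\epsilon$. So (7) and (9) give
$$\sum_rW_r\,(I_r/n-c\Delta)\le\sup_{\text{strategies}}\ \sum_{r,\alpha,\beta}w_r^{\alpha\beta}T_r^{\alpha\beta}.$$

The seven right-hand sides of (2) range over a bounded subset of $\mathbb R^7$, which is convex by time sharing. The last inequality holds for all positive multipliers. By separation, some point in the closure of this set dominates the left-hand sides of (2) at $R_r=I_r/n-c\Delta$.

This proves (3) when both $R_r$ are positive. If, say, $R_1\le0$, then (3) follows from $(0,I_2/n)\in\mathcal G$, since Gaussian inputs achieve the single-user capacity. ∎

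### D. Proof of Corollary 2

Take $T$ to be a multiple of the coherence times. The windows of $T$ slots then form a stationary ergodic sequence, so the HK coding argument achieves $\mathcal G_T$.

For the converse, write each stationary fading process as a moving average of white noise. Truncate its filter so that the mean-square error is at most $\delta^2$. Let $H$ and $H'$ be the original and the truncated channel matrices of one receiver over $n$ slots, and let $H_\theta=H+\theta(H'-H)$. By [27], the derivative of the mutual information in $\theta$ is
$$2\operatorname{Re}\operatorname{tr}H_\theta E(H'-H)^\dagger,$$
where $E$ is the MMSE matrix of the input. We have $\operatorname{tr}H_\theta EH_\theta^\dagger\le nN$ and $\mathbb E\operatorname{tr}(H'-H)E(H'-H)^\dagger\le2nN\gamma\delta^2$. By Cauchy–Schwarz, truncation changes each $I_r$ and each bound in (2) by $O(N\sqrt\gamma\,\delta)$ per slot.

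After truncation, all links have memory at most some $T_0$. Discard the last $T_0$ outputs in every window. By the maximum entropy bound, this lowers $I_r$ by at most $N(T_0/T)\log(1+2\gamma T/T_0)$ per slot. What remains is a channel of the form (1), with $d=T-T_0$ and SNR parameter $\gamma T$, so (3) applies to it. Choose $\delta$ small, then $T$ large, then $N_0$ large. ∎

## V. Concluding Remarks

For zero-mean Gaussian fading known only at the receivers, Gaussian HK coding attains the capacity region per antenna at every SNR. Blind alignment and statistical beamforming enter only through the choice of the covariance matrices.

The result is not exact for a fixed array. It does not decide whether the DoF gap in Corollary 1 is zero, and we have not optimized the dependence of $c$ on $d$. The proof does not cover line-of-sight components, correlation across the whole receive array, or the non-Gaussian isotropic laws allowed in [9].

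## Appendix

### A. Proof of Theorem 2(a)

We replace the antennas one block at a time, keeping the observations of the other blocks fixed. Let $f(j,s)$ be the total information when the current block has $j$ antennas and a Gaussian observation with SNR matrix $s\mathcal S^*(\eta)$.

Let $E$ be the MMSE matrix of this block, averaged over the fading. By [27], $v(j,s):=\partial_sf=\operatorname{tr}\eta\mathcal S(E)$. For $0<\theta\le1$, the maximum entropy bound and the inequality $\log\det B\le\operatorname{tr}B-d$ give
$$f(j+1,s)-f(j,s)\le\log\det(I+\mathcal S(E))\le\theta v(j,s)+\psi(\eta)+d\log(1/\theta).$$

Put $\kappa=\sqrt N$ and $\bar f(j,s)=\kappa^{-1}\int_0^\kappa f(j,s+t)\,dt$. By Fubini's theorem,
$$\bar f(j,s+1)-\bar f(j,s)\ge\kappa^{-1}\int_0^\kappa\min(t,1)\,v(j,s+t)\,dt .$$
Taking $\theta=\min(t,1)$ at the point $s+t$ yields
$$\bar f(j+1,s)\le\bar f(j,s+1)+\psi(\eta)+d/\kappa.$$
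After $N$ steps, monotonicity in $s$ gives $f(N,0)\le f(0,N+\kappa)+N\psi(\eta)+d\kappa$. Finally, replace $\eta$ by $N\eta/(N+\kappa)$, which raises $N\psi$ by at most $d\kappa$. ∎

### B. Proof of Theorem 2(b) and (c)

Set $\rho=\min\{1,\sqrt{\ell/N}\}$ and $q=1+\rho$. Let $\phi_\Sigma$ be the density of $\mathcal{CN}(0,\Sigma)$, and let $\phi=\phi_I$.

#### 1) A Rényi functional

An *observation* is a possibly random matrix $B$, known to the observer, with output $Bx+w$. For an input law $\nu$, let $p$ be the output density given $B$, and define
$$Z_\nu(B)=\mathbb E_B\int p^q\Big/\int\phi^q .$$
This quantity is at most one, is unchanged by translating $\nu$, and depends on $B$ only through $B^\dagger B$. For independent observations $B$ and $B'$,
$$Z_\mu(B,B')=Z_\mu(B)\;\tilde{\mathbb E}\,Z_\nu(B'). \tag{10}$$
Here $\nu$ is the posterior of the prior $\mu$ given $B$ and its output, and $\tilde{\mathbb E}$ averages over $B$ and that output with weight proportional to $p^q$. In particular, adding an observation decreases $Z$.

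We need three properties. In each, $x$ and $x'$ are independent samples of $\nu$.

**(P1)** For deterministic $B$, we have $Z_\nu(B)\ge\mathbb E_x\big(\mathbb E_{x'}e^{-\|B(x-x')\|^2}\big)^\rho$.

Indeed, $Z_\nu(B)=\mathbb E_{x,w}A(w)^\rho$, where $w\sim\mathcal{CN}(0,I/q)$ and
$$A(w)=\mathbb E_{x'}\exp\big(-\|B(x-x')\|^2-2\operatorname{Re}\langle w,B(x-x')\rangle\big).$$
By Cauchy–Schwarz, $A(w)A(-w)\ge A(0)^2$. Now average over $\pm w$.

**(P2)** If $B$ and $B'$ are i.i.d., then $Z_\nu(B,B')\ge Z_\nu(B)^2$.

Let $h$ be the unit-norm function of $B$ and the output that is dual to $p$ in $L^q$. Pair the joint output density with $h\otimes h$. By Hölder's and Jensen's inequalities, its $L^q$ norm is at least $\mathbb E_x\langle h,\phi(\cdot-Bx)\rangle^2\ge\|p\|_q^2$.

**(P3)** Let $\nu$ be centered, and either finitely supported or Gaussian. For deterministic $B$, put $v=\|Bx\|^2$ and $g=\langle Bx,Bx'\rangle$. Then
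$$Z_\nu(\sqrt t\,B)=1-\rho t\,\mathbb Ev+\frac{t^2}{2q}\big[\rho^2\mathbb Ev^2+\rho^3(\mathbb Ev)^2+2\rho\,\mathbb E(\operatorname{Re}g)^2\big]+o(t^2).$$

To see this, write $Z=\mathbb E\Lambda^q$, where $\Lambda=\mathbb E_x\exp(2\sqrt t\operatorname{Re}\langle w,Bx\rangle-tv)$ and $w\sim\mathcal{CN}(0,I/q)$. Direct calculation gives
$$\mathbb E\Lambda=\mathbb Ee^{-\rho tv/q},\qquad \mathbb E(\Lambda-1)^2=\frac{t^2}{q^2}\big[\rho^2(\mathbb Ev)^2+2\mathbb E(\operatorname{Re}g)^2\big]+o(t^2).$$
Expand $\Lambda^q$ to second order about one. Note also that $2\mathbb E(\operatorname{Re}g)^2\ge\mathbb E|g|^2$, because $\mathbb Eg^2=\|\mathbb E(Bx)(Bx)^{\mathsf T}\|_F^2\ge0$.

#### 2) Replacing the antennas of one block

Fix a block $i$ and a number $b\ge1$. Assume that $x[i]^\dagger\mathcal S^*(I)x[i]$ is at most $b$ surely if $X$ is finitely valued, or in mean if $X$ is Gaussian. In either case, every posterior variance in this seminorm is at most $b$.

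Fix any side observation that is independent of the fading of block $i$. Let $Z(j,\sigma)$ be the value of $Z$ when we add, in block $i$, $j$ antennas and a Gaussian observation with SNR matrix $\mathcal S^*(\sigma)$.

**Lemma 3.** *There is a set $\mathcal T_b$ of at most $(cNb)^{d^2}$ positive definite matrices, depending only on $(N,b,d)$, such that some $\tau\in\mathcal T_b$ satisfies*
$$-\rho^{-1}\log Z(N,0)\ge-\rho^{-1}\log Z(0,N\tau)+N\psi(\tau)-c\Delta(1+b/\gamma).$$

*Proof.* Let $k_0=\min\{N,\lceil(8d^2+\log(1/\rho))/\rho\rceil\}$. For $k_0\le k\le N$, define
$$V_k=\max_{\sigma\succ0}\;Z(N-k,\sigma)\,e^{-\rho k\psi(\sigma/k)}.$$
Taking $\sigma=(k_0/b)I$ and using (10), (P1) and Jensen's inequality gives
$$V_{k_0}\ge Z(N,0)\,e^{-\rho k_0(2+d\log b)}. \tag{11}$$
We will compare $V_k$ with $V_{k+1}$.

*Consequences of optimality.* Let $\sigma=k\eta$ attain $V_k$, and put $j=N-k$. Let $\tilde{\mathbb E}$ and $\nu$ be as in (10) for the observations in $Z(j,\sigma)$. Let $x$ and $x'$ be block $i$ of two independent samples of $\nu$, centered at their mean, and include them in $\tilde{\mathbb E}$. Define
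$$\begin{aligned}\Sigma&=\eta^{1/2}\big(I+\mathcal S(xx^\dagger)\big)\eta^{1/2},\qquad \Omega=\eta^{1/2}\mathcal S(xx'^\dagger)\eta^{1/2},\\ D&=\eta^{1/2}\big(2I+\mathcal S((x-x')(x-x')^\dagger)\big)\eta^{1/2}.\end{aligned}$$

For a unit vector $a$, adding $t\,\eta^{1/2}aa^\dagger\eta^{1/2}$ to $\sigma$ changes $k\psi(\sigma/k)$ by
$$t\,a^\dagger\eta a-k\log(1+t/k). \tag{12}$$
The function $Z$ is smooth in $\sigma\succ0$, and its expansion in $t$ is given by (10) and (P3). The first- and second-order conditions at the maximum therefore imply
$$\tilde{\mathbb E}\,a^\dagger\Sigma a=1,\qquad \rho\,\widetilde{\operatorname{Var}}(a^\dagger\Sigma a)+\tilde{\mathbb E}|a^\dagger\Omega a|^2\le q/k .$$
By polarization,
$$\tilde{\mathbb E}\Sigma=I,\qquad\tilde{\mathbb E}\|\Sigma-I\|^2\le\frac c{\rho k},\qquad\tilde{\mathbb E}\|\Omega\|^2\le\frac ck. \tag{13}$$

Global optimality also gives a small-ball bound:
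$$\tilde{\mathbb E}\big[\nu\{x':a^\dagger Da\le\epsilon\}^\rho\big]\le(5\epsilon)^{\rho k}. \tag{14}$$
Indeed, the event is empty unless $a^\dagger\eta a\le\epsilon/2$. Take $t=k/\epsilon$. By (P1), (10) and (12), the left side of (14) is at most $e^{\rho k}\,e^{\rho k/2}(1+1/\epsilon)^{-\rho k}$.

*One more antenna.* For $k_0\le k<N$, we claim that
$$\frac{Z(j+1,\sigma)}{Z(j,\sigma)}\le(\det\eta)^\rho e^{\rho\epsilon_k},\qquad\epsilon_k=c\Big(\rho+\frac1{\sqrt k}+\frac1{\rho k}+\frac{e^{-6\rho k}}\rho\Big). \tag{15}$$

Let $y=\eta^{1/2}(Hx+z)$ and $y'=\eta^{1/2}(Hx'+z')$, with a common fresh $H$ and independent noises. Given $(x,x')$, these vectors are jointly Gaussian. The vector $y$ has covariance $\Sigma$, their cross-covariance is $\Omega$, and $y-y'$ has covariance $D$.

Let $\kappa(y)$ be the conditional density of $y'$ given $y$, evaluated at $y'=y$. Then $\kappa(y)=\phi_\Lambda((I-\Gamma)y)$, where $\Gamma=\Omega^\dagger\Sigma^{-1}$ and $D=\Lambda+(I-\Gamma)\Sigma(I-\Gamma)^\dagger$. Consequently
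$$\int\phi_{2\Sigma}\,\kappa\le\int\phi_\Sigma\,\kappa=\frac1{\det(\pi D)},\qquad\int\kappa=|\det(I-\Gamma)|^{-2}, \tag{16}$$
the last identity holding when $I-\Gamma$ is invertible. Apply Jensen's inequality to the average over $H$ given $(x,y)$. By (10), the ratio in (15) is at most
$$(\det\eta)^\rho\,q^d\pi^{d\rho}\;\tilde{\mathbb E}\int\phi_\Sigma\,(\mathbb E_{x'}\kappa)^\rho . \tag{17}$$

Call a pair $(x,x')$ *near* if $\det D\le1$ and $\lambda_{\min}(D)\le e^{-12}$, and *far* otherwise. Far pairs have $\det D\ge e^{-12d}$. Since $s\mapsto s^\rho$ is subadditive, we may bound the two contributions separately.

*Near pairs.* For an integer $s\ge12$, consider the near pairs with $e^{-s-1}<\lambda_{\min}(D)\le e^{-s}$. They satisfy $\det D\ge e^{-(s+1)d}$ and $\|D\|\le e^{(s+1)(d-1)}$.

Take an $e^{-(s+1)d/2}$-net of the unit sphere of $\mathbb C^d$ with at most $9^de^{(s+1)d^2}$ points. For each such pair, some net point $a$ has $a^\dagger Da\le4e^{-s}$. We now use Jensen's inequality in $y$, (16), (14) and $\rho k\ge8d^2$. The near pairs contribute to (17) at most $(\det\eta)^\rho$ times
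$$c\sum_{s\ge12}e^{2d^2s}(20e^{-s})^{\rho k}\le c\,e^{-6\rho k}.$$

*Far pairs.* Put $\bar\kappa=\mathbb E_{x'}[\kappa\,1_{\rm far}]$ and $U(x)=q^d\pi^{d\rho}\int\phi_\Sigma\bar\kappa^\rho$. Jensen's inequality and (16) give $U(x)\le1+c\rho$ for every $x$.

When $\|\Sigma-I\|\le1/2$ we need a sharper bound. Let $\delta=k^{-1/2}$ and $h=\phi_\Sigma+\delta\phi_{2\Sigma}$, and use the tangent inequality
$$\bar\kappa^\rho\le(1-\rho)h^\rho+\rho h^{\rho-1}\bar\kappa.$$
Write $\omega=\det(\pi\Sigma)^{-\rho}$. The terms are bounded as follows:

- From $(1+s)^\rho\le1+\rho s$, we get $\int\phi_\Sigma h^\rho\le\omega(q^{-d}+\rho\delta)$.
- If $\|\Omega\|\le1/4$, then $h\ge\phi_\Sigma$ and (16) give $\int\phi_\Sigma h^{\rho-1}\kappa\le\omega\int\kappa\le\omega(1+c\|\Omega\|)$.
- For any other far pair, $h\ge\delta\phi_{2\Sigma}$, $\phi_\Sigma\le c\,\phi_{2\Sigma}^2$ and (16) give $\int\phi_\Sigma h^{\rho-1}\kappa\le c\,\omega/\delta$.

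Since $1-\rho+\rho q^d\le1+c\rho^2$, it follows that
$$U(x)\le(\det\Sigma)^{-\rho}\Big[1+c\rho\big(\rho+\delta+\mathbb E_{x'}\|\Omega\|+\delta^{-1}\mathbb E_{x'}\|\Omega\|^2\big)\Big].$$
The quantity $1-\rho\operatorname{tr}(\Sigma-I)+c\rho\|\Sigma-I\|^2$ bounds $(\det\Sigma)^{-\rho}$ when $\|\Sigma-I\|\le1/2$. With a larger $c$, it also bounds $U(x)$ when $\|\Sigma-I\|>1/2$. Averaging with (13) gives
$$\tilde{\mathbb E}U\le1+c\rho\big(\rho+k^{-1/2}+(\rho k)^{-1}\big).$$
Together with the near pairs, this proves (15).

*Iteration.* By (10), (P2) and Jensen's inequality, $Z(j,\sigma)$ is log-convex in $j$. Hence the bound in (15) also holds for $Z(j,\sigma)/Z(j-1,\sigma)$. Moreover,
$$(k+1)\psi\big(\sigma/(k+1)\big)-k\psi(\sigma/k)\le-\log\det\eta+d/k.$$
Therefore $V_k\le V_{k+1}e^{\rho(\epsilon_k+d/k)}$.

By the choice of $\rho$ and $k_0$, we have $\sum_{k_0\le k<N}(\epsilon_k+d/k)\le c\Delta$ and $k_0\ell\le c\Delta$. Combining these with (11) gives
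$$Z(N,0)\le V_N\,e^{\rho c\Delta(1+b/\gamma)}.$$

Finally, (13) shows that the maximizer for $k=N$ satisfies $(1+b)^{-1}I\preceq\eta\preceq I$. Round the entries of $(1-\frac1{4N})\eta$ to a grid of mesh $1/(cNb)$. This gives a matrix $\tau$ with $(1-\frac1{2N})\eta\preceq\tau\preceq\eta$, from a set of the stated size. Replacing $\eta$ by $\tau$ does not decrease $Z$ and raises $N\psi$ by at most $d$. ∎

#### 3) Return to Shannon information

Let $Z_\mu^{\rm ant}$ be the value of $Z$ for the prior $\mu$ when all $n$ blocks are observed through their antennas. Let $p$ and $p_0$ be the output densities for priors $\mu$ and $\mu_0$. Jensen's inequality gives
$$\log\int p^q\ge-q\,\mathsf{KL}(p_0\|p)-\rho\,h(p_0),$$
where $h$ now denotes differential entropy. By data processing and $1-\rho^{-1}\log q\le\rho/2$,
$$-\rho^{-1}\log Z_\mu^{\rm ant}\le F(\mu_0)+\tfrac q\rho\,\mathsf{KL}(\mu_0\|\mu)+nNd\rho/2. \tag{18}$$
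For a Gaussian prior, $-\rho^{-1}\log Z(S^{1/2})=L(K,S)$. Thus part (c) follows from Lemma 3 and (18) with $\mu_0=\mu$.

For a finitely supported $\mu$ and a deterministic $B$, we claim that
$$-\rho^{-1}\log Z_\mu(B)\ge\min_{\mu'}\big[J_{\mu'}(B^\dagger B)+\tfrac q\rho\,\mathsf{KL}(\mu'\|\mu)\big]. \tag{19}$$
We use Borell's reverse hypercontractive inequality [21]. It states that for $f\ge0$, independent standard Gaussian vectors $z,w$, and $0<\alpha<1$,
$$\big(\mathbb Ef(z)^{1-\alpha}\big)^{1/(1-\alpha)}\le\exp\mathbb E_z\log\mathbb E_wf\big(\sqrt\alpha\,z+\sqrt{1-\alpha}\,w\big).$$
Let $p_*=p^q/\int p^q$, and let $\hat p$ be $p_*$ convolved with $\mathcal{CN}(0,(\rho/q)I)$. Put $e(x)=\mathsf{KL}(\phi(\cdot-Bx)\|\hat p)$. Taking $\alpha=1/q$ and $f(z)=p_*(Bx+z/\sqrt q)/\phi(z)$ gives
$$\int\phi(y-Bx)\,p_*(y)^{\rho/q}\,dy\le\Big(\int\phi^q\Big)^{1/q}\exp\big(-\tfrac\rho q\,e(x)\big).$$
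Averaging over $\mu$ yields $Z_\mu(B)^{1/q}\le\mathbb E_\mu\exp(-\frac\rho qe(x))$. The Gibbs variational formula and the bound $\mathbb E_{\mu'}e\ge J_{\mu'}(B^\dagger B)$ now give (19).

To prove (b), let $b_i$ be the least power of two that is at least $\max\{1,x[i]^\dagger\mathcal S^*(I)x[i]\}$. Then $\frac1n\sum_i\mathbb Eb_i\le4\gamma$. The tuple $(b_i)$ is a function of $X$, so conditioning on it does not increase $F$. The entropy of the nonnegative integer $\log_2b_i$ is at most one plus its mean, so the tuple has entropy at most $cn\ell$.

Fix a value of this tuple, and let $\mu_0$ be the conditional law of $X$. For laws $\mu'$ on the support of $\mu_0$, define
$$\Phi(\mu')=\min_{\tau\in\prod_i\mathcal T_{b_i}}\big[J_{\mu'}(S(\tau))+\Psi(\tau)\big].$$
Apply Lemma 3 to each block in turn, and then use (18) and (19). For every $\mu$ with the same support as $\mu_0$, we obtain
$$\min_{\mu'}\big[\Phi(\mu')+\tfrac q\rho\mathsf{KL}(\mu'\|\mu)\big]\le F(\mu_0)+\tfrac q\rho\mathsf{KL}(\mu_0\|\mu)+\mathcal E,$$
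where $\mathcal E=c\Delta\sum_i(1+b_i/\gamma)$.

As $\mu$ varies, $-\log\mu$ ranges over all functions on the support, up to additive constants. By convex duality, the lower convex envelope of the continuous function $\Phi-\frac q\rho\mathsf H$ is therefore at most $F(\mu_0)-\frac q\rho\mathsf H(\mu_0)+\mathcal E$ at $\mu_0$. Hence there is a finitely valued $V$, jointly distributed with $X\sim\mu_0$, such that
$$\mathbb E\,\Phi(\mu_{X|V})+\tfrac q\rho\,I(X;V)\le F(\mu_0)+\mathcal E .$$

Let $\tau=\tau(V)$ attain the minimum in $\Phi$. Conditioning on $\tau$ instead of $V$ raises the average of $J(S(\tau))$ by at most $I(X;V)$. This is absorbed by the second term, since $q/\rho\ge1$.

Finally, take $Q=((b_i),\tau)$ and average over $(b_i)$. The mean of $\mathcal E$ is at most $cn\Delta$, and
$$\mathsf H(Q)\le cn\ell+d^2\sum_i\mathbb E\log(cNb_i)\le cn\ell .\qquad∎$$

### C. Proof of Lemma 1

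Put $B=I+KS$. The map $S\mapsto u=SB^{-1}$ is a bijection from the positive semidefinite cone onto the convex set
$$\mathcal U=\{u\succeq0:K^{1/2}uK^{1/2}\prec I\}.$$
Its differential satisfies $dS=B^\dagger\,du\,B$, so the map preserves the order in both directions. Also, $L(K,S)=-\log\det(I-Ku)$.

Regard $\mathcal D=J_X(S)-L(K,S)$ as a function of $u$. Let $E$ be the MMSE matrix at $S$, so that $dJ_X=\operatorname{tr}E\,dS$ by [27]. The gradient of $\mathcal D$ is
$$\nabla\mathcal D=BEB^\dagger-K-KSK .$$
For $dS\succeq0$, estimating the residual error linearly from the additional observation shows that $dE\preceq-E\,dS\,E$. Hence
$$d(\nabla\mathcal D)\preceq-(BE-K)\,dS\,(BE-K)^\dagger\preceq0 .$$
So the gradient is nonincreasing in $u$, and it equals $\operatorname{Cov}X-K$ at $u=0$. Integrating along segments shows that, whenever $u\succeq u_0$ or $u\preceq u_0$,
$$\mathcal D(u)\le\mathcal D(u_0)+\operatorname{tr}\nabla\mathcal D(u_0)(u-u_0),\qquad\nabla\mathcal D(u_0)\preceq\operatorname{Cov}X-K. \tag{20}$$

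Normalize $W=1$, and write $u_j=u(S_j)$ and $u_A=u(A)$. We use (20) three times.

First, let $\tilde u_1=u_1+M_1/w_1$. Since $M_1K=0$, this point lies in $\mathcal U$ and has the same value of $L$ as $u_1$. Thus $\mathcal D(u_1)\le\mathcal D(\tilde u_1)$. The mean $\bar u=(w_1\tilde u_1+w_2u_2)/(w_1+w_2)$ satisfies $u_2\preceq\bar u\preceq\tilde u_1$. So (20) at $\bar u$ gives
$$w_1\mathcal D(u_1)+w_2\mathcal D(u_2)\le(w_1+w_2)\mathcal D(\bar u).$$

Second, by hypothesis,
$$u':=u_A+M_2=(w_1+w_2)\bar u+w_3u_3+w_4u_4\in\mathcal U.$$
Since $u_3,u_4\preceq u_A\preceq u'$, we must have $\bar u\succeq u'$. So (20) at $u'$ gives
$$(w_1+w_2)\mathcal D(\bar u)+w_3\mathcal D(u_3)+w_4\mathcal D(u_4)\le\mathcal D(u').$$

Third, (20) at $u_A$ gives
$$\mathcal D(u')\le\mathcal D(u_A)+\operatorname{tr}M_2(\operatorname{Cov}X-K)\le\mathcal D(u_A).$$
Together, the three bounds give $\sum_jw_j\mathcal D(u_j)\le\mathcal D(u_A)$, which is the assertion. ∎
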